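# A direct proof of the Szulkin–Willem theorem on weakly coercive quasilinear problems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Szulkin and Willem proved that $-\Delta_pu-V|u|^{p-2}u=f$ is solvable when the energy controls a weighted $W^{1,q}$ norm with $q>p-1$, the energy also controls $f$, and $V$ is sufficiently integrable. We give a short proof that uses one arbitrary minimizing sequence of test functions. It needs no approximate equations, no variational principle and no duality argument. A further short argument shows that, for $V\ge0$, local integrability of $V$ is enough.

## 1. Introduction

Let $\Omega\subset\mathbb R^N$ be a domain, $1<p<\infty$ and $V\in L^1_{\rm loc}(\Omega)$. Write $\mathcal D=C_c^\infty(\Omega)$ and
$$
L(v)=|\nabla v|^p-V|v|^p,\qquad Q(v)=\int_\Omega L(v).
$$
For $f\in\mathcal D'(\Omega)$ we consider
$$
-\Delta_pu-V|u|^{p-2}u=f\quad\text{in }\mathcal D'(\Omega).\tag{1}
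$$
A solution is a function $u\in W^{1,1}_{\rm loc}(\Omega)$ such that $|\nabla u|^{p-1}$ and $V|u|^{p-1}$ are locally integrable and (1) holds. The hypotheses are those of [SW].

**(H1)** There are $q\in(1,p]$ with $q>p-1$ and a continuous function $W>0$ on $\Omega$ such that
$$
\|v\|_Y^p\le Q(v)\quad\text{for all }v\in\mathcal D,\qquad\text{where }\ \|v\|_Y^q=\int_\Omega(|\nabla v|^q+|v|^q)\,W .
$$
We denote by $Y=W_0^{1,q}(\Omega,W\,dx)$ the completion of $\mathcal D$ in this norm.

**(H2)** $V\in L^r_{\rm loc}(\Omega)$, where $r=1$ if $N<q$, $\ 1<r<\infty$ if $N=q$, and $1/r+(p-1)/q^*=1$ if $N>q$. Here $q^*=Nq/(N-q)$.

**(F)** $M:=\sup\{\langle f,v\rangle: v\in\mathcal D,\ Q(v)=1\}<\infty$.

Condition (A) of [SW] amounts to (H1), (H2) and $V\ge0$. Its remaining requirement, that $Q>0$ on $\mathcal D\setminus\{0\}$, follows from (H1).

### Previous results

For the Hardy potential, equation (1) was solved by Dupaigne [D] when $p=2$. Brandolini, Chiacchio and Trombetti [BCT] treated $1<p<N$ with $f\in L^\gamma$, $\gamma>(p^*)'$. Takáč and Tintarev [TT] solved (1) under (F) for $V\in L^\infty_{\rm loc}$ of any sign and $q=p$, using the second conjugate functional of $Q$.

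The general result is due to Szulkin and Willem [SW, Theorem 4.5]:

> If (H1), (H2) and (F) hold and $V\ge0$, then (1) has a solution in $Y$.

There are two obstacles to the usual direct method. The functional $Q$ need not be convex. Also, when $q<p$, neither term of $Q$ need be finite on $Y$, even locally.

The proof in [SW], which is the only one I know in this generality, has four stages.

1. A criterion for almost everywhere convergence of gradients is derived from the monotonicity inequalities for the $p$-Laplacian (Lemma 2.1, Theorem 2.2).
2. A family of regularized equations is solved in $W_0^{1,p}(\Omega)$ by Ekeland's principle and a first use of the criterion (Lemma 3.1, Theorem 3.2).
3. Uniform bounds are obtained from a normed space of distributions, its dual and the Hahn–Banach theorem (Lemmas 4.1–4.3).
4. The regularization is removed by a second use of the criterion (Lemma 4.4, Theorem 4.5).

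Ekeland's principle combined with such a criterion is still used for related Hardy problems; see [TU].

### What is new

Put
$$
J(v)=Q(v)-p\langle f,v\rangle\quad(v\in\mathcal D),\qquad m=\inf_{\mathcal D}J .
$$

**Theorem 1.** *Assume (H1), (H2) and (F). Then $m>-\infty$, and every sequence $(u_n)\subset\mathcal D$ with $J(u_n)\to m$ has a subsequence that converges weakly in $Y$, and strongly in $W^{1,1}_{\rm loc}(\Omega)$, to a solution $u\in Y$ of (1).*

This contains the Szulkin–Willem theorem, and it does not require $V\ge0$. The main contribution is the proof, given in full in Section 2.

The idea is to move two terms of the minimizing sequence towards each other, on a compact set and by at most $\delta$. Where they were already close, they meet at their midpoint, and strict convexity of $|\cdot|^p$ lowers the total energy. The terms containing $f$ cancel exactly, and the potential and the cutoff cost only $O(\delta)$. Since the energy cannot fall below $m$, the gradients form a Cauchy sequence in $L^1_{\rm loc}$. We then pass to the limit in energy differences, which have growth $p-1<q$.

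Stages 2 and 3 thus disappear, and this one comparison replaces the criterion and both of its verifications. The distribution $f$ is only ever applied to test functions, and there is no distinction between $p<2$ and $p\ge2$. Beyond elementary integration theory, we use only weak compactness in reflexive spaces, the Sobolev and Rellich theorems on a ball, and Vitali's convergence theorem.

Section 3, which is not needed for Theorem 1, removes the exponent $r$.

**Theorem 2.** *Theorem 1 remains true if (H2) is replaced by $0\le V\in L^1_{\rm loc}(\Omega)$.*

In [SW], potentials that are merely locally integrable are allowed when $p=2$, $q=p$ or $q>N$. Theorem 2 allows them in all cases. It also contains the variant [SW, Theorem 4.6], which replaces (H2) by another $L^r_{\rm loc}$ condition together with an additional Hardy-type inequality.

**Sources of the ideas.** Truncating a difference to obtain convergence of gradients is an idea of Boccardo and Murat [BM]; see also [dVW]. The function $\zeta\,T(u_k-u_n)$ appears in [SW] as a test function in the approximate equations. Here a smooth version of it is used to build competitors, so no equation is needed. Comparing two terms of a minimizing sequence with their midpoint is the classical argument for the Hilbert space projection theorem. That strict convexity improves weak convergence to strong convergence is the theme of [V]. Taking limits in differences of $p$-th powers is in the spirit of [BL].

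## 2. Proof of Theorem 1

A sequence $(g_n)$ is *uniformly integrable* on a compact set $K$ if it is bounded in $L^1(K)$ and $\sup_n\int_E|g_n|\to0$ as $|E|\to0$, $E\subset K$. Vitali's theorem says that if, in addition, $g_n\to g$ a.e., then $g\in L^1(K)$ and $g_n\to g$ in $L^1(K)$.

We use the mean value inequality
$$
\big||y+z|^p-|y|^p\big|\le p\,(|y|+|z|)^{p-1}|z|\tag{2}
$$
for numbers and for vectors. The resulting errors are controlled by
$$
G(v)=(1+|\nabla v|)^{p-1}+|V|\,(1+|v|)^{p-1}.
$$
Constants $C$ are independent of the indices $n,k$ and of the parameters $\delta,\eta,t$ below.

### Step 1. Bounds

By (F) and homogeneity, $J(v)\ge Q(v)-pM\,Q(v)^{1/p}$ on $\mathcal D$. Hence $m>-\infty$, and $Q(u_n)$ is bounded along any minimizing sequence $(u_n)$. By (H1), $(u_n)$ is bounded in $Y$.

The space $Y$ is reflexive, since $v\mapsto(v,\nabla v)$ identifies it with a closed subspace of $L^q(\Omega,W\,dx)^{N+1}$. Since $W$ is continuous and positive, restriction maps $Y$ continuously into $W^{1,q}(B)$ for each ball $B\Subset\Omega$. Passing to a subsequence and using Rellich's theorem, we get
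$$
u_n\rightharpoonup u\ \text{ in }Y,\qquad u_n\to u\ \text{ in }L^1_{\rm loc}(\Omega).\tag{3}
$$

Moreover,
$$
(G(u_n))\ \text{ is uniformly integrable on every compact }K\subset\Omega.\tag{4}
$$
Indeed, let $1/r+1/r'=1$. By (H2), the exponent $(p-1)r'$ is infinite if $N<q$, finite if $N=q$, and equal to $q^*$ if $N>q$. In each case Sobolev's theorem shows that $(1+|u_n|)^{p-1}$ is bounded in $L^{r'}(K)$. Hölder's inequality then gives, for measurable $E\subset K$,
$$
\int_EG(u_n)\le C|E|^{1-(p-1)/q}+C\|V\|_{L^r(E)} .
$$
This proves (4), because $q>p-1$ and $r<\infty$. Hypothesis (H2) will not be used again.

### Step 2. The gradients converge in $L^1_{\rm loc}$

By strict convexity, the continuous function
$$
D(y,z)=|y|^p+|z|^p-2\left|\frac{y+z}2\right|^p,\qquad y,z\in\mathbb R^N,
$$
is nonnegative and vanishes only when $y=z$.

Fix a compact set $K\subset\Omega$. Choose $\zeta\in\mathcal D$ with $0\le\zeta\le1$ and $\zeta=1$ on $K$, and let $S$ be its support. For $0<\delta<1$, choose $T\in C^\infty(\mathbb R)$ with
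$$
|T|\le\delta,\qquad 0\le T'\le\tfrac12,\qquad T'=\tfrac12\ \text{ on }[-\delta,\delta].
$$
Given $n$ and $k$, put $a=\nabla u_n$, $b=\nabla u_k$ and
$$
\varphi=\zeta\,T(u_k-u_n)\in\mathcal D,\qquad
\theta=\zeta\,T'(u_k-u_n),\qquad
A=K\cap\{|u_k-u_n|\le\delta\}.
$$
We compare the pair $u_n,u_k$ with the pair $u_n+\varphi,\ u_k-\varphi$.

We have $0\le\theta\le\frac12$ everywhere and $\theta=\frac12$ on $A$. Convexity therefore gives
$$
|a+\theta(b-a)|^p+|b-\theta(b-a)|^p\le|a|^p+|b|^p-\mathbf 1_A\,D(a,b).
$$
Both vectors on the left have length at most $\max(|a|,|b|)$. Also,
$$
|\varphi|\le\delta\,\mathbf 1_S,\qquad
|\nabla\varphi-\theta(b-a)|=|T(u_k-u_n)\nabla\zeta|\le C\delta\,\mathbf 1_S .
$$
Applying (2) to the two gradient terms and the two potential terms, we obtain the pointwise inequality
$$
L(u_n+\varphi)+L(u_k-\varphi)\le L(u_n)+L(u_k)-\mathbf 1_A\,D(a,b)+C\delta\,\mathbf 1_S\big(G(u_n)+G(u_k)\big).
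$$
Integrate and use (4). The terms $\pm p\langle f,\varphi\rangle$ cancel, so
$$
2m\le J(u_n+\varphi)+J(u_k-\varphi)\le J(u_n)+J(u_k)-\int_AD(a,b)+C\delta .
$$
Hence
$$
\limsup_{n,k\to\infty}\int_AD(a,b)\le C\delta.\tag{5}
$$

Now let $\eta>0$. Since $q>1$, the set of pairs $(y,z)$ with $|y-z|\ge\eta(1+|y|^q+|z|^q)$ is compact. It misses the diagonal, so $|y-z|/D(y,z)$ is bounded on it by some constant $C_\eta$. Thus
$$
|y-z|\le\eta\,(1+|y|^q+|z|^q)+C_\eta D(y,z)\qquad\text{for all }y,z\in\mathbb R^N.
$$
Use this on $A$, and Hölder's inequality on $K\setminus A$. As the gradients are bounded in $L^q(K)$,
$$
\int_K|a-b|\le C\eta+C_\eta\int_AD(a,b)+C\,|K\setminus A|^{1-1/q}.
$$
By (3), $|K\setminus A|\le\delta^{-1}\int_K|u_k-u_n|\to0$ as $n,k\to\infty$. So (5) gives
$$
\limsup_{n,k\to\infty}\int_K|\nabla u_n-\nabla u_k|\le C\eta+CC_\eta\,\delta .
$$
Let $\delta\to0$ and then $\eta\to0$. It follows that $(\nabla u_n)$ is Cauchy in $L^1(K)$. By (3), its limit is $\nabla u$.

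### Step 3. The equation

Fix $\psi\in\mathcal D$, and now let $S$ be the support of $\psi$. By (3) and Step 2, along a further subsequence $u_n\to u$ and $\nabla u_n\to\nabla u$ a.e. on $S$. Then $G(u)\in L^1(S)$ by (4) and Vitali's theorem.

For $0<t\le1$ and any $v\in Y$, inequality (2) gives
$$
|L(v+t\psi)-L(v)|\le Ct\,\mathbf 1_S\,G(v)\quad\text{a.e.},\tag{6}
$$
with $C$ independent of $v$. By (4), (6) and Vitali's theorem,
$$
\int_S\big[L(u+t\psi)-L(u)\big]-pt\langle f,\psi\rangle
=\lim_{n\to\infty}\big[J(u_n+t\psi)-J(u_n)\big]\ge0 .
$$
The last inequality holds because $J(u_n+t\psi)\ge m$ and $J(u_n)\to m$.

Divide by $pt$ and let $t\downarrow0$. Dominated convergence applies by (6) with $v=u$, and yields
$$
\int_\Omega\big(|\nabla u|^{p-2}\nabla u\cdot\nabla\psi-V|u|^{p-2}u\,\psi\big)\ge\langle f,\psi\rangle .
$$
Replacing $\psi$ by $-\psi$ gives equality. This proves Theorem 1. $\qquad\blacksquare$

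## 3. Proof of Theorem 2

Hypothesis (H2) was used only for the potential term in (4). Now $V\ge0$, and
$$
V(1+|u_n|)^{p-1}\le2^{p-1}\big(V+V|u_n|^{p-1}\big).
$$
So it suffices to prove the following lemma. Its proof uses the max–min identity familiar from capacity theory and a standard exhaustion argument.

**Lemma.** *Assume (H1) and $0\le V\in L^1_{\rm loc}(\Omega)$. If $(u_n)\subset\mathcal D$ and $Q(u_n)$ is bounded, then the functions $g_n=V|u_n|^{p-1}$ are uniformly integrable on every compact $K\subset\Omega$.*

*Proof.* Let $\mathcal P$ be the set of nonnegative Lipschitz functions with compact support in $\Omega$. The mollifications of $w\in\mathcal P$ converge to $w$ uniformly and in $W^{1,p}$, with supports in a fixed compact set. Hence the inequality in (H1) holds on $\mathcal P$. In particular, $Q>0$ on $\mathcal P\setminus\{0\}$.

Take $\zeta$ and $S$ as in Step 2, and let $w\in\mathcal P$ with $Q(w)=1$. Using in turn convexity, the inequality $Q(w+\zeta)\ge0$, (2) and (H1), we get
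$$
\begin{aligned}
p\int_KVw^{p-1}&\le\int_\Omega V\big[(w+\zeta)^p-w^p\big]
\le1+\int_\Omega\big[|\nabla w+\nabla\zeta|^p-|\nabla w|^p\big]\\
&\le1+C\int_S(1+|\nabla w|)^{p-1}\le C,
\end{aligned}
$$
with $C$ independent of $w$. By homogeneity,
$$
\int_KVw^{p-1}\le C\,Q(w)^{1-1/p}\qquad\text{for all }w\in\mathcal P.\tag{7}
$$

For $v,w\in\mathcal P$ we have
$$
Q(\max(v,w))+Q(\min(v,w))=Q(v)+Q(w),
$$
and therefore $Q(\max(v,w))\le Q(v)+Q(w)$. Also $Q(|u_n|)=Q(u_n)$. Applying (7) to $\max(|u_{n_1}|,\dots,|u_{n_k}|)$ gives, for any $k$ indices,
$$
\int_K\max(g_{n_1},\dots,g_{n_k})\le Ck^{1-1/p}.\tag{8}
$$

Fix $\varepsilon>0$ and put $h_0=0$. As long as some $n$ satisfies $\int_K(g_n-h_k)^+>\varepsilon$, choose one and set
$$
h_{k+1}=\max(h_k,g_n)=h_k+(g_n-h_k)^+ .
$$
By construction and (8), $k\varepsilon\le\int_Kh_k\le Ck^{1-1/p}$. So the process stops at some $h_k\in L^1(K)$. For every $n$ and every measurable $E\subset K$ we then have
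$$
\int_Eg_n\le\int_Eh_k+\varepsilon .
$$
Since $\varepsilon$ is arbitrary, $(g_n)$ is uniformly integrable on $K$. $\qquad\blacksquare$
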